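\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Hypothesis}[Lemma]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmo}{\mathrm{o}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Stability of oscillations in reaction-diffusion systems\\
under unbounded phase modulations}
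\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a spectrally stable, spatially homogeneous oscillation of a
reaction-diffusion system on $\R^n$. We prove that every solution which starts
near a phase modulation with small bounded gradient keeps this form for all
times. The phase may be unbounded, and the wave vector need not be localized or
have limits at infinity. This answers, for small wavenumbers and in all
dimensions, a question of Gallay and Scheel. We also obtain their diffusive decay
estimate for integrable perturbations which are small in $L^\infty$ only. The
proof replaces the missing maximum principle by an invariant family of cone
conditions, which is propagated using the almost positivity of the linear
evolution near long wave trains.
\end{abstract}

\noindent{\bf Keywords:} periodic solutions, modulational stability, wavenumber
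offsets, invariant cones

\section{Introduction and main results}\label{s:1}

In a large oscillatory medium, such as a thin layer of Belousov-Zhabotinsky
reagent, synchronization is usually a local property. Nearby points oscillate
almost in phase, but small differences add up, and distant points may be many
periods apart. The medium is then covered by patches of long waves which travel,
collide and replace one another. Our purpose is to show that local synchrony
survives this process forever, under the same linear stability conditions that
make localized perturbations of a homogeneous oscillation decay.

We study the system
\begin{equation}\label{e:rd}
 u_t = D\Delta u+f(u)\,,\qquad u(t,x)\in\R^N,\quad x\in\R^n,\quad t\ge0\,,
\end{equation}
where $n\ge1$, the matrix $D$ is symmetric and positive definite, and $f$ is
smooth. Our two assumptions are those of Gallay and Scheel \cite{GS}.

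\begin{Hypothesis}[Periodic orbit]\label{h:1}
The equation $u_t=f(u)$ has a nonconstant solution $u_*$ of minimal period $T>0$.
We denote its orbit by $\Gamma$.
\end{Hypothesis}

\begin{Hypothesis}[Diffusive spectral stability]\label{h:2}
For $k\in\R^n$, all Floquet exponents of
\[
 u_t=-|k|^2Du+f'(u_*(t))u
\]
have negative real part, except for a simple exponent $0$ at $k=0$. The
continuation of this exponent is $-d_0|k|^2+\rmO(|k|^4)$, with $d_0>0$.
\end{Hypothesis}

The main theorem of \cite{GS} states that perturbations of $u_*$ which are small
in $L^1\cap L^\infty$ decay like $t^{-n/2}$. That paper ends by asking whether a
modulated oscillation, with a bounded and slowly varying local wavenumber, stays
close to such a state for all times. Our first result gives a positive answer when
the wavenumber is small. We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$.

\begin{Theorem}\label{t:1}
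Under Hypotheses~\ref{h:1} and \ref{h:2}, there are $C,\epsilon_0>0$ with the
following property. Let $\phi_0:\R^n\to\R$ be Lipschitz, let $v_0\in L^\infty$,
and assume that
\[
 \epsilon:=\|\nabla\phi_0\|_\infty+\|v_0\|_\infty\le\epsilon_0\,.
\]
Then the solution of \eqref{e:rd} with $u(0,x)=u_*(\phi_0(x))+v_0(x)$ is global,
bounded, and smooth for $t>0$. It satisfies
$\|u(t)-u_*(t+\phi_0)\|_\infty\le C\epsilon$ for $t\le1$. There is a smooth
function $\phi:[1,\infty)\times\R^n\to\R$, with
$\|\phi(1)-\phi_0\|_\infty\le C\epsilon$, such that for all $t\ge1$
\begin{align}
 \|\nabla\phi(t)\|_\infty&\le C\epsilon\,,\label{e:t1a}\\
 \|u(t)-u_*(t+\phi(t))\|_\infty+\|\phi_t(t)\|_\infty+\|\nabla^2\phi(t)\|_\infty
 &\le C\bigl(\epsilon\,t^{-1/2}+\epsilon^{5/4}\bigr)\,.\label{e:t1b}
\end{align}
\end{Theorem}

Nothing is assumed about the size of $\phi_0$ or its behavior at infinity. The
theorem covers wave trains with different small wavenumbers glued together, conical
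phases such as $\pm\epsilon|x|$, and arbitrary small bounded gradient fields
$\nabla\phi_0$. In this class the left-hand sides of \eqref{e:t1a} and
\eqref{e:t1b} need not tend to zero, see Section~\ref{s:ex}.

When the initial phase is constant, decay does hold. Our second result contains
\cite[Theorem~1]{GS} as the case where $q=1$ and $E$ is small.

\begin{Theorem}\label{t:2}
Under Hypotheses~\ref{h:1} and \ref{h:2}, there are $C,\epsilon_0>0$ such that, if
$u(0,x)=u_*(t_0)+v_0(x)$ with $t_0\in\R$ and
$\epsilon:=\|v_0\|_\infty\le\epsilon_0$, then
\begin{align}
 \|u(t)-u_*(t_0+t)\|_\infty&\le C\epsilon\,,\qquad t\ge0\,,\label{e:t2a}\\
 t^{1/2}\|\nabla u(t)\|_\infty+t\,\|\dist(u(t),\Gamma)\|_\infty&\le C\epsilon\,,
 \qquad t\ge1\,.\label{e:t2b}
\end{align}
For each $q\in[1,\infty)$ there are $C_q,\epsilon_q>0$ such that, if
$\epsilon\le\epsilon_q$ and $E:=\|v_0\|_q+\|v_0\|_\infty$ is finite, then
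\begin{equation}\label{e:t2c}
 \|u(t)-u_*(t_0+t)\|_\infty\le\frac{C_q\,E(1+E)}{(1+t)^{n/(2q)}}\,,\qquad t\ge0\,.
\end{equation}
\end{Theorem}

Most later work on nonlocalized perturbations concerns wave trains of nonzero
wavenumber on the line. Small phase offsets between $x=\pm\infty$ were treated in
\cite{SSSU,JNRZ}, and large ones in \cite{IS}. De Rijk \cite{dR} allowed arbitrary
small perturbations in the space of bounded uniformly continuous functions. The
result closest to Theorem~\ref{t:1} is due to Alexopoulos and de Rijk \cite{AdR}.
They allow any bounded phase whose derivative is small in terms of a bound on the
phase, and they leave wavenumber offsets as an open question. For two-dimensional
periodic patterns, Melinand and Rodrigues \cite{MR} admit unbounded phases with
integrable Laplacian. De Rijk and van Winden \cite{dRW} proved the stability of
planar fronts under bounded perturbations. Estimates
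\eqref{e:t2a}--\eqref{e:t2b} are the counterparts, for oscillations, of the results
of \cite{dR,dRW}.

In all these works the modulation gradient decays in time, and the proofs rely on
that decay. Wavenumber offsets have been handled globally in time for the real
Ginzburg-Landau equation \cite{BK,GM}. For general reaction-diffusion systems, the
modulation theory of \cite{DSSS} describes them on long but finite time intervals,
and also provides special solutions of viscous shock type. To our knowledge,
Theorem~\ref{t:1} is the first global result for general systems in which the wave
vector is only assumed to be small and bounded. It does not cover wave trains whose
wavenumber is of order one.

Formally the phase obeys $\phi_t=d_0\Delta\phi+\nu|\nabla\phi|^2$, and for this
equation \eqref{e:t1a} is the maximum principle. The corrections to it have no
sign and are not integrable in time, so we have to construct an invariant set. For
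a unit vector $e$ and a small $M>0$, the function $w=u_t-M^{-1}e\cdot\nabla u$
solves the equation linearized at $u$. Its component along the orbit is
$p\approx1-M^{-1}e\cdot\nabla\phi$, and we want to show that $p$ stays positive. We
propagate a vector version of the inequality
\[
 |\nabla p|\le\Lambda\bigl(p-\tfrac1{12}p^{1+\alpha}\bigr)\,.
\]
Where $p$ is small, this inequality forces $u$ to have been close to an exact wave
train for a time of order $\log(1/p)$. Near a wave train the linear evolution is a
convolution, whose kernel is positive up to an exponentially small tail. Averaging
against this kernel improves the inequality, because the right-hand side is
strictly concave. For small $\alpha$ the gain exceeds all error terms.

Several ingredients have familiar origins. Cones of log-Lipschitz functions are a
standard tool for transfer operators \cite{Li}. Bounding $|\nabla p|$ by a concave
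function of $p$ is reminiscent of Hamilton's estimate for the heat equation
\cite{Ha}, and the use of strict concavity to absorb errors recalls \cite{KNV}. The
kernel is analyzed by Cram\'er's exponential tilting \cite{Pe}; a similar complex
shift of the frequency is used in \cite{dRW}. The decay estimates use a version of
the normal form of \cite{GS}.

Section~\ref{s:pre} collects parabolic estimates and constructs the wave trains.
Section~\ref{s:le} is devoted to the linear kernel, and Section~\ref{s:cone} to the
invariant set. Theorems~\ref{t:1} and \ref{t:2} are proved in Sections~\ref{s:nl}
and \ref{s:asym}. We close with an example and some open problems.

\section{Parabolic estimates and long wave trains}\label{s:pre}

After an orthogonal change of variables, $D=\mathrm{diag}(D_1,\dots,D_N)$. By
Hypothesis~\ref{h:2} the orbit $\Gamma$ is exponentially attracting. It therefore
has a compact neighborhood $\cU$ on which the asymptotic phase
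$\Theta:\cU\to\R/T\Z$ is smooth \cite[Lemma~3.1]{GS}. With $\psi=\nabla\Theta$ we
have
\[
 \Theta(u_*(t))=t\,,\qquad \psi(u)\cdot f(u)=1\quad\hbox{on }\cU\,.
\]
We modify $f$ outside a large ball containing $\cU$ so that it has compact support.
This is harmless, since our solutions will be shown to stay in $\cU$. All solutions
with bounded data are then global. A bound on $u(s)$ gives bounds on $u$ on
$[s,s+2]$, and on all its derivatives on $[s+\frac12,s+2]$.

The symbol $\partial$ stands for any first order derivative in $(t,x)$. We use two
standard facts about bounded solutions of $z_t=D\Delta z+B(t,x)z$ with $B$ bounded.
\begin{itemize}
\item[(P1)] If $|z(s,y)|\le A\rme^{\lambda|y-x|}$ for all $y$, then
$|z(t,y)|\le CA\rme^{C(t-s)}\rme^{\lambda|y-x|}$ for $t\ge s$, where $C$ depends on
$\lambda$ and on the bound for $B$.
\item[(P2)] If $B$ has bounded derivatives in $Q=[t-h,t]\times\{|y-x|\le1\}$, then
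$|\partial^jz(t,x)|\le C_{j,h}\sup_Q|z|$.
\end{itemize}
We also need a form of (P1) in tilted half-spaces. From now on $e$ is a unit vector
of $\R^n$, and $M\ge0$ is small.

\begin{Lemma}[Tilted half-spaces]\label{l:max}
Given $b,\lambda\ge1$, there is $\omega>0$ such that the following holds for small
$M$. Let $\theta=s-s_0+Me\cdot y$ and $H=\{(s,y):\theta\ge0,\ s\le t\}$. Let $z$ be
continuous on $H$, classical where $\theta>0$, and $\rmO(\rme^{|y|/2})$. If
\[
 |z_s-D\Delta z|\le b|z|+A\cosh(\lambda|y|)\ \hbox{ for }\theta>0\,,\qquad
 |z|\le A\cosh(\lambda|y|)\ \hbox{ for }\theta=0\,,
\]
then $|z|\le\sqrt N\,A\,\rme^{\omega\theta}\cosh(\lambda|y|)$ on $H$.
\end{Lemma}

\begin{proof}
Let $\rho=\rme^{\omega\theta}\cosh(\lambda|y|)$. If $\omega$ is large and $M$ is
small, then
\[
 \rho_s-D_i\Delta\rho\ge\bigl(\omega-D_i(\omega M+\sqrt n\lambda)^2\bigr)\rho
 \ge(\sqrt Nb+2)\rho\,.
\]
Suppose that $A'=\max_i\sup_H|z_i|/\rho$ exceeds $A$. Since $z/\rho\to0$ at
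infinity, the supremum is attained at a point where $\theta>0$. At that point, for
one choice of sign,
$(\sqrt Nb+2)A'\rho\le\pm(\partial_s-D_i\Delta)z_i\le(\sqrt NbA'+A)\rho$, which is
impossible.
\end{proof}

A function $U(t+Me\cdot x)$ solves \eqref{e:rd} if and only if $U'=M^2DU''+f(U)$.
Periodic solutions for small $M$ are the long waves of Kopell and Howard \cite{KH}.
We obtain them from a slow manifold.

\begin{Lemma}[Wave trains]\label{l:wt}
For small $M\ge0$ there are vector fields $F_M=f+\rmO(M^2)$ in $C^2(\cU)$ such that
\begin{equation}\label{e:slow}
 F_M=f+M^2DF_M'F_M\,.
\end{equation}
The field $F_M$ has a periodic solution $U_M$, with period $T_M$ and orbit
$\Gamma_M$, and $U_M\to u_*$, $T_M\to T$ as $M\to0$. There are $C,\mu>0$,
independent of $M$, such that solutions of $Y'=F_M(Y)+g$ satisfy
\begin{equation}\label{e:iss}
 \dist(Y(s),\Gamma_M)\le C\rme^{-\mu(s-s_0)}\dist(Y(s_0),\Gamma_M)
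 +C\int_{s_0}^s\rme^{-\mu(s-s')}|g(s')|\,\rmd s'\,,
\end{equation}
provided that $\dist(Y(s_0),\Gamma_M)$ and $\sup|g|$ are below a fixed threshold.
\end{Lemma}

\begin{proof}
Consider the system $\dot Y=M^2Y_1$, $\dot Y_1=D^{-1}(Y_1-f(Y))$. For $M=0$ the
graph $Y_1=f(Y)$ consists of equilibria and is normally hyperbolic. By Fenichel's
theorem \cite{Fe}, its part over a large closed ball persists as a locally
invariant graph $Y_1=F_M(Y)$, of class $C^3$ in $(Y,M^2)$. Invariance is the
identity \eqref{e:slow}. The hyperbolic orbit $\Gamma$ persists for $F_M$. For some
fixed time, the flow of $F_M$ halves the distance to $\Gamma_M$ in a neighborhood
independent of $M$. Applying Gronwall's lemma on successive intervals of that
length gives \eqref{e:iss}.
\end{proof}

By \eqref{e:slow}, $U_M(t+Me\cdot x)$ is a solution of \eqref{e:rd}.

\section{Linear evolution estimates}\label{s:le}

Fix $\theta_0\in[0,2T]$, let $\theta=s-s_0+Me\cdot y$, and consider the
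linearization at a wave train,
\begin{equation}\label{e:lin}
 z_s=D\Delta z+\mathcal A(\theta)z\,,\qquad
 \mathcal A(\theta)=f'(U_M(\theta_0+\theta))\,.
\end{equation}
This equation is invariant under translations along the hyperplanes
$\theta=\mathrm{const}$. We therefore use $\theta$ as the evolution variable, and
parametrize each hyperplane by $y\in\R^n$. All estimates are uniform in $\theta_0$,
$e$ and small $M\ge0$.

Let $\zeta=\eta+\rmi\xi\in\C^n$ with $|\eta|\le1$. The function
$\rme^{\zeta\cdot y}W(\theta)$ solves \eqref{e:lin} if
\begin{equation}\label{e:W}
 W'=D(\zeta+Me\,\partial_\theta)^2W+\mathcal A(\theta)W\,,
\end{equation}
where squares of complex vectors refer to the bilinear scalar product.

\begin{Lemma}[Fourier multipliers]\label{l:W}
Equation \eqref{e:W} has a matrix solution $W(\theta;\zeta)$ on $\theta\ge0$,
analytic in $\zeta$ and real for real $\zeta$, such that $W(0;\zeta)=I$ and
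\begin{equation}\label{e:Wbd}
 |W(\theta;\zeta)|\le C\rme^{(\omega_0-c|\xi|^{1/2})\theta}
\end{equation}
for some $C,c,\omega_0>0$. If $\Pi(\zeta)=W(T_M;\zeta)$, then
$W(jT_M;\zeta)=\Pi(\zeta)^j$ for all $j\ge1$. As $M\to0$, $\Pi(\zeta)$ converges
locally uniformly to the period map of
$W'=\zeta^2DW+f'(u_*(\theta_0+\theta))W$.
\end{Lemma}

\begin{proof}
For $M=0$ we take the fundamental matrix, and \eqref{e:Wbd} follows from an energy
estimate. Let $M>0$. For $d\in\{D_1,\dots,D_N\}$, the roots of
$\nu=d(\zeta+Me\nu)^2$ are
\[
 \nu_\pm=\frac{1-2dM\,e\cdot\zeta\pm\sqrt\Xi}{2dM^2}\,,\qquad
 \Xi=1-4dM\,e\cdot\zeta-4d^2M^2\zeta_\perp^2\,,
\]
where $\zeta_\perp=\zeta-(e\cdot\zeta)e$. For small $M$ we have $\Re\Xi\ge1/2$, so
that $\Re\sqrt\Xi\ge1/\sqrt2$. Hence
\[
 dM^2\Re\nu_+\ge\tfrac12\,,\qquad dM^2\Re\nu_-\le\tfrac16\,.
\]
Write $\varkappa=\Re\nu_-$ and $\zeta+Me\nu_-=\mu_1+\rmi\mu_2$. Then
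$|\mu_1|\le1+M|\varkappa|$ and
\[
 \varkappa=d(|\mu_1|^2-|\mu_2|^2)\,,\qquad \Im\nu_-=2d\,\mu_1\cdot\mu_2\,.
\]
If $\varkappa>0$, we get $\varkappa\le2d+2dM^2\varkappa^2\le2d+\varkappa/3$. Thus
$\varkappa\le3d$ in all cases. Moreover $|\mu_2|\le C(1+|\varkappa|)$, hence
$|\xi|\le|\mu_2|+M|\Im\nu_-|\le C(1+|\varkappa|)^2$. It follows that
\[
 \Re\nu_-\le C-c|\xi|^{1/2}\,.
\]

We now regard $\nu_\pm$ as diagonal matrices. Equation \eqref{e:W} reads
$-M^2D(\partial_\theta-\nu_+)(\partial_\theta-\nu_-)W=\mathcal AW$, so it is enough
to solve
\begin{equation}\label{e:W1}
 W'=\nu_-W+\mathcal B[\mathcal AW]\,,\qquad
 \mathcal Bg(\theta)=M^{-2}D^{-1}\int_0^\infty
 \rme^{-\sigma\nu_+}g(\theta+\sigma)\,\rmd\sigma\,.
\end{equation}
We use the norm $\sup_{\theta\ge0}\rme^{-\omega\theta}|W(\theta)|$, with
$\omega_0-c|\xi|^{1/2}\le\omega\le\omega_0$. If $4D_iM^2\omega_0\le1$ for all $i$,
then $\mathcal B$ is bounded by $4$ in each component, and convolution with
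$\rme^{\theta\nu_-}$ is bounded by $(\omega_0-C)^{-1}$. For large $\omega_0$ the
Duhamel form of \eqref{e:W1} is therefore a contraction. This gives existence,
\eqref{e:Wbd}, analyticity, and uniqueness among solutions which are
$\rmO(\rme^{\omega_0\theta})$. By uniqueness and periodicity,
$W(\theta+T_M)=W(\theta)\Pi$.

Finally, for bounded $\zeta$ and $M\to0$, we have $M^2D\nu_+\to I$ and
$\nu_-\to\zeta^2D$. Thus $\mathcal B$ is an approximate identity. By \eqref{e:W1}
the functions $W$ are locally Lipschitz uniformly in $M$, and we can pass to the
limit in \eqref{e:W1}.
\end{proof}

For $\varphi\in C_c^\infty(\R^n,\R^N)$, the formula
\begin{equation}\label{e:z0}
 z(s,y)=(2\pi)^{-n}\int\rme^{\rmi\xi\cdot y}\,W(\theta;\rmi\xi)\hat\varphi(\xi)\,\rmd\xi
\end{equation}
defines a solution of \eqref{e:lin} in $\theta\ge0$. Differentiation under the
integral is allowed, because by \eqref{e:W1} the derivatives of $W$ grow at most
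polynomially in $\xi$. This solution is $\rmO(\rme^{\omega_0\theta})$ and equals
$\varphi$ on $\theta=0$. On $\theta=m=jT_M$ it equals $\cG_m*\varphi$, where
\begin{equation}\label{e:G}
 \cG_m(y)=(2\pi)^{-n}\int\rme^{(\eta+\rmi\xi)\cdot y}\,\Pi(\eta+\rmi\xi)^j\,\rmd\xi\,.
\end{equation}
By \eqref{e:Wbd} and Cauchy's theorem, the integral does not depend on $\eta$. Let
$\mathcal P=u_*'(\theta_0)\psi(u_*(\theta_0))^T$.

\begin{Proposition}[Almost positivity]\label{p:G}
For each $\delta>0$ there are $\Lambda,V\in(0,1]$ and $C,c>0$ such that the
following holds when $M$ is small and $m=jT_M$ is large.
\begin{itemize}
\item[(i)] If $|y|\ge Vm$, then $|\cG_m(y)|\le C\rme^{-4\Lambda|y|}$.
\item[(ii)] If $|y|\le Vm$, there is a number
$k_m(y)\ge c\,m^{-n/2}\rme^{-|y|-\Lambda Vm/4}$ such that
\[
 |\cG_m(y)-k_m(y)\mathcal P|\le\delta\,k_m(y)\,.
\]
\end{itemize}
\end{Proposition}

\begin{proof}
For $M=0$ and $\zeta=0$, the matrix $\Pi$ has the simple eigenvalue $1$, with
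spectral projection $\mathcal P$, and its other eigenvalues lie inside the unit
circle. For small $\zeta$ and $M$, this eigenvalue continues as
$\rme^{T_M\lambda(\zeta)}$, with projection $P(\zeta)$. Both are analytic in
$\zeta$, real for real $\zeta$, and converge with their derivatives as $M\to0$. For
$M=0$, Hypothesis~\ref{h:2} gives $\lambda(\zeta)=d_0\zeta^2+\rmO(|\zeta|^4)$. We
can thus fix a small $\rho>0$ such that, for small $M$ and $|\zeta|\le2\rho$,
\begin{equation}\label{e:hess}
 |\nabla^2\lambda(\zeta)-2d_0I|\le d_0/2\,,\qquad |P(\zeta)-\mathcal P|\le\delta/2\,,
\end{equation}
and the remaining eigenvalues stay in a disk of radius less than $1$. In addition
$\lambda(0)$ and $\nabla\lambda(0)$ are $\rmo(1)$ as $M\to0$. Taylor's formula
gives
\begin{equation}\label{e:gauss}
 \Re\lambda(\eta+\rmi\xi)\le\lambda(\eta)-\tfrac34d_0|\xi|^2\,,\qquad
 |\eta|,|\xi|\le\rho\,.
\end{equation}

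For large $|\xi|$ we control $\Pi^j$ by \eqref{e:Wbd}. On a compact set where
$|\xi|\ge\rho$, Hypothesis~\ref{h:2} shows that the spectral radius of $\Pi$ is
less than $1$ when $\eta=0$ and $M=0$. By continuity of the resolvent, $\Pi^j$
decays exponentially there, uniformly for small $\eta$ and $M$. So there are
$c_0>0$ and $\eta_0\in(0,\rho]$ such that, for $|\eta|\le\eta_0$,
\begin{equation}\label{e:Gsplit}
 \rme^{-\eta\cdot y}\cG_m(y)=(2\pi)^{-n}\int_{|\xi|\le\rho}
 \rme^{\rmi\xi\cdot y+m\lambda(\eta+\rmi\xi)}P(\eta+\rmi\xi)\,\rmd\xi
 +\rmO(\rme^{-c_0m})\,,
\end{equation}
uniformly in $y$. Decreasing $\eta_0$, we may assume that $d_0\eta_0\le1$ and
$|\lambda(\eta)|\le c_0/2$. We set $V=d_0\eta_0$ and $\Lambda=\eta_0/32$.

To prove (i), take $\eta=-\eta_0y/(4|y|)$. By \eqref{e:hess},
$\lambda(\eta)\le\frac5{64}d_0\eta_0^2+\rmo(1)\le V\eta_0/8$. Then \eqref{e:gauss}
and \eqref{e:Gsplit} give
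$|\cG_m(y)|\le C\rme^{-\eta_0|y|/4+V\eta_0m/8}\le C\rme^{-\eta_0|y|/8}$.

To prove (ii), minimize $\lambda(\eta)+\eta\cdot y/m$ over $|\eta|\le\eta_0$. On
the boundary the radial derivative is at least $\frac32d_0\eta_0-\rmo(1)-V>0$. The
minimizer is therefore interior, and satisfies $\nabla\lambda(\eta)=-y/m$. With
this choice the term linear in $\xi$ disappears from the exponent in
\eqref{e:Gsplit}. Substituting $\xi=m^{-1/2}\xi'$ and using \eqref{e:gauss}, we
find
\[
 \cG_m(y)=k_m(y)\bigl(P(\eta)+\rmO(m^{-1/2})\bigr)\,,\qquad
 k_m(y)=\frac{\rme^{\eta\cdot y+m\lambda(\eta)}}
 {(2\pi m)^{n/2}(\det\nabla^2\lambda(\eta))^{1/2}}\,.
\]
Since $\lambda(\eta)\ge-\rmo(1)\ge-\Lambda V/4$ for small $M$, this proves (ii).
\end{proof}

\section{An invariant family of cone conditions}\label{s:cone}

Fix $a>0$ such that $a|f|\le1/4$ on $\cU$. For $u\in\cU$ and $z\in\R^N$, define
\[
 \cN_u(z)=\psi(u)\cdot z-a|z|\,,\qquad \cK(u)=\{z:\cN_u(z)\ge0\}\,.
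\]
The function $\cN_u$ is Lipschitz, positively homogeneous and superadditive, and
$\cN_u(f(u))\ge3/4$. In particular $\cK(u)$ is a convex cone.

We apply Proposition~\ref{p:G} with $\delta$ so small that $\delta$ times the
Lipschitz constant of $\cN_u$ is at most $a/8$. This fixes $\Lambda$ and $V$.
Suppose that $u',u''$ lie within a small fixed distance of $u_*(\theta_0)$, and
that $z\in\cK(u')$. Then $\psi(u_*(\theta_0))\cdot z\ge a|z|/2$ and
$\cN_{u''}(u_*'(\theta_0))\ge1/2$. Therefore
\begin{equation}\label{e:pos}
 \cN_{u''}(\cG_m(y)z)\ge\frac a8\,k_m(y)|z|\,,\qquad|y|\le Vm\,.
\end{equation}

Let $u$ be a solution of \eqref{e:rd}, and let $M>0$. For unit vectors $e,e'$ we
set
\begin{gather*}
 \tilde\nabla=\nabla-Me\,\partial_t\,,\qquad\tilde\partial=e'\cdot\tilde\nabla\,,\\
 w=w_e=u_t-M^{-1}e\cdot\nabla u\,,\qquad p=p_e=\psi(u)\cdot w\,,\qquad
 \tau=\psi(u)\cdot u_t\,.
\end{gather*}
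The operator $\tilde\nabla$ differentiates along the hyperplanes
$t+Me\cdot x=\mathrm{const}$. The functions $w$, $u_t$ and $\tilde\partial u$ all
solve $z_t=D\Delta z+f'(u)z$. For $\alpha\in(0,1]$ and $r\in[0,3]$, let
\begin{equation}\label{e:Z}
 Z_r=\Lambda(A_rw+B_ru_t)-\tilde\partial w\,,\qquad
 A_r=1-\frac{1+\alpha}{12}\,r^\alpha\,,\quad B_r=\frac\alpha{12}\,r^{1+\alpha}\,.
\end{equation}
Note that $1/2\le A_r\le1$. The lines $p\mapsto A_rp+B_r$ are the tangents to the
concave function $p-\frac1{12}p^{1+\alpha}$.

We say that $u$ has property $(\mathrm I_{t_*})$ if $u(t,x)\in\cU$ for $t\le t_*$,
if $p(1,x)\ge1/2$ and $\dist(u(2,x),\Gamma)\le M$, and if
\begin{equation}\label{e:I}
 p>0\,,\qquad|w_t|\le C_1p\,,\qquad Z_r\in\cK(u)\qquad\hbox{for }1\le t\le t_*\,.
\end{equation}
These conditions are required for all $x,e,e'$ and $r$. The constant $C_1$ is
chosen below. We require $C_1\ge2C_0+2$, where $C_0$ bounds $|u_{tt}|$ at times
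$t\ge1$ for all solutions which remain in $\cU$ up to time $t$.

\begin{Proposition}[Invariance]\label{p:inv}
There are positive constants $C_1,h,\alpha,t_1,M_0$ such that, for $0<M\le M_0$ and
$t_*\ge t_1$, property $(\mathrm I_{t_*})$ implies $(\mathrm I_{t_*+h})$.
\end{Proposition}

In the rest of this section we assume $(\mathrm I_{t_*})$ for some $t_*\ge8$, and
$M$ is small. Constants never depend on $M$, $t_*$, $m$, $r$ or the solution. They
depend on $\alpha$, or on the parameter $m_0$ introduced below, only if a subscript
says so.

\begin{Lemma}[A priori bounds]\label{l:apr}
One can choose $C_1$ and $h\in(0,1]$ such that, for $2\le t\le t_*+h$,
\begin{gather}
 \dist(u,\Gamma)+|\nabla u|+|\nabla^2u|+|\tau-1|\le CM\,,\label{e:a1}\\
 0<p\le2\tau\le3\,,\qquad|w_t|\le C_1p\,,\qquad
 |w|+|\partial w|+|\partial^2w|\le Cp\,,\label{e:a2}\\
 |\tilde\nabla u|+|\partial\tilde\nabla u|\le CM\sqrt p\,.\label{e:a3}
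\end{gather}
Moreover,
\begin{equation}\label{e:a4}
 |\partial\log p|\le C\ \hbox{ for }1\le t\le t_*+h\,,\qquad
 |\tilde\nabla\log p|\le2\Lambda\ \hbox{ for }1\le t\le t_*\,.
\end{equation}
\end{Lemma}

\begin{proof}
Let first $1\le t\le t_*$. Taking $r=0$ and $\pm e'$ in \eqref{e:I}, we see that
$\Lambda w\pm\tilde\partial w\in\cK(u)$. Hence $w\in\cK(u)$, and
\[
 |w|\le p/a\,,\qquad|\tilde\partial w|\le3\Lambda p/a\,,\qquad
 |\psi(u)\cdot\tilde\partial w|\le\Lambda p\,.
\]
Since $p_e+p_{-e}=2\tau$, we have $p\le2\tau\le C$. So $w$ is bounded, which means
that $|\nabla u|\le CM$. It follows that
\begin{equation}\label{e:dp}
 \tilde\partial p=\psi(u)\cdot\tilde\partial w+\rmO(Mp)\,,
\end{equation}
and this proves the second bound in \eqref{e:a4}. Applying (P1) and (P2) to
$\nabla u$, we get $|\nabla u|+|\nabla^2u|\le CM$ for $2\le t\le t_*+1$. Now use
\eqref{e:iss} for the field $F_0=f$, with $g=D\Delta u$ and $s_0=2$. Since
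$\tau=1+\psi(u)\cdot D\Delta u$, we obtain \eqref{e:a1}. In particular $u$ remains
in $\cU$ up to time $t_*+1$.

Next let $t\in[t_*,t_*+h]$ and $s=t-h$. If $MC_1\le1$, then at time $s$ we have
$|w|+|\nabla w|+|\nabla p|\le Cp$, with $C$ independent of $C_1$. By (P1),
$|w(s',y)|\le Cp(s,x)\rme^{C|y-x|}$ for $s\le s'\le t$. Duhamel's formula for
$\partial_t-D\Delta$ then gives $|w(t,x)-w(s,x)|\le C\sqrt h\,p(s,x)$, and hence
\[
 |p(t,x)-p(s,x)|\le C\sqrt h\,p(s,x)\,.
\]
We fix $h$ so that $p(t,x)\ge p(s,x)/2$. By (P2), $|w|+|\partial w|\le C'p$ at
$(t,x)$, where $C'$ does not depend on $C_1$. We fix $C_1\ge C'$. At this point
$|w|+|\partial w|\le Cp$ for $1\le t\le t_*+h$, which gives the first bound in
\eqref{e:a4}. One more application of (P2) completes \eqref{e:a2}.

It remains to prove \eqref{e:a3}. We have $e\cdot\tilde\nabla u=-Mw=\rmO(Mp)$. For
a unit vector $e^\perp$ orthogonal to $e$, let
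$e_\pm=e\cos\sigma\pm e^\perp\sin\sigma$. Then
\[
 w_{e_-}-w_{e_+}=2M^{-1}\sin\sigma\ e^\perp\!\cdot\nabla u\,,\qquad
 p_{e_+}+p_{e_-}=2p\cos\sigma+2\tau(1-\cos\sigma)\,.
\]
For $1\le t\le t_*$ we know that $|w_{e_\pm}|\le p_{e_\pm}/a$. Choosing
$\sigma=\min(1,\sqrt p)$, we find $|e^\perp\!\cdot\nabla u|\le CM\sqrt p$. Thus
$|\tilde\nabla u|\le CM\sqrt p$ for these times. By (P1), (P2) and \eqref{e:a4},
the bound extends to $t_*+h$ and to the first derivatives.
\end{proof}

To prove Proposition~\ref{p:inv}, it remains to show that $Z=Z_r$ belongs to
$\cK(u)$ at a given point $(t,x)$ with $t_*\le t\le t_*+h$. We fix $e,e',r$, and
translate so that $x=0$. Set
\[
 \ell=\log\frac3{p(t,0)}\,.
\]
By \eqref{e:a2}, \eqref{e:a4} and the bound $p(1,0)\ge1/2$, we have
$0\le\ell\le Ct$.

Let $m$ be a multiple of $T_M$ with $2\le m\le t/4$, and let
$\theta=s-(t-m)+Me\cdot y$. The restriction of a function to the hyperplane
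$\theta=0$ will be denoted by a superscript $0$, so that
$Z^0(y)=Z(t-m-Me\cdot y,y)$. Choose a smooth cutoff $0\le\chi(y)\le1$, with
uniformly bounded derivatives, which equals $1$ for $|y|\le m/(4M)$ and vanishes
for $|y|\ge m/(4M)+1$. On the support of $\chi$ we have $M|y|\le m/2$. There, the
hyperplane $\theta=0$ lies at times in $[2,t_*]$, where \eqref{e:I} is available.
We also set
\[
 p_0=p(t-m,0)\,,\qquad S=p_0+r^{1+\alpha}\,.
\]
Lemma~\ref{l:apr} shows that, on the support of $\chi$,
\begin{equation}\label{e:Zbd}
 |Z^0(y)|+|\nabla Z^0(y)|\le CS\rme^{2\Lambda|y|}\,,\qquad
 |Z|+|\nabla Z|+p\le CS\rme^{C(m+|y|)}\ \hbox{ if }\theta\ge0,\ s\le t\,.
\end{equation}

\begin{Lemma}[Comparison with the linear flow]\label{l:cmp}
There are constants $\beta,C_2>0$ and a phase $\theta_0$ such that, with
$\cE=M\rme^{-\beta\ell}+\rme^{-m/(4M)}$,
\begin{gather}
 \chi(y)\,|u(s,y)-U_M(\theta_0+\theta)|\le C\cE\rme^{C_2(m+|y|)}\qquad
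 \hbox{for }\theta\ge0,\ s\le t\,,\label{e:c1}\\
 \Bigl|Z(t,0)-\int\cG_m(-y)\chi(y)Z^0(y)\,\rmd y\Bigr|\le CS\cE\rme^{C_2m}\,.
 \label{e:c2}
\end{gather}
\end{Lemma}

\begin{proof}
\textbf{Step 1:} Distance to $\Gamma_M$. Let $Y(s)=u(s,0)$ for $t/4\le s\le t$.
Since $\Delta-M^2\partial_t^2=(\nabla+Me\,\partial_t)\cdot\tilde\nabla$, estimates
\eqref{e:a3} and \eqref{e:a4} give
\[
 Y'=M^2DY''+f(Y)+g\,,\qquad|g(s)|\le CM\rme^{-\ell/2+C_3(t-s)}\,,
\]
for some $C_3>0$. The defect $X=Y'-F_M(Y)$ is $\rmO(M)$ by \eqref{e:a1}, and
\eqref{e:slow} shows that
\[
 X'=M^{-2}D^{-1}(X-g)-F_M'(Y)X\,.
\]
Hence $(|X|^2)'\ge cM^{-2}|X|^2-CM^{-2}|g|^2$. Integrating backward from $t$, we
obtain, with another constant $c>0$,
\[
 |X(s)|\le CM\bigl(\rme^{-c(t-s)/M^2}+\rme^{-\ell/2+C_3(t-s)}\bigr)\,.
\]
Fix $\gamma_1>0$ so small that $C_3\gamma_1\le1/4$ and $\gamma_1\ell\le t/2$. We
apply \eqref{e:iss} to $Y'=F_M(Y)+X$ on $[t-m-\gamma_1\ell,\,t-m]$. With
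$\beta=\min(\mu\gamma_1,1/4)$, this gives a phase $\theta_0$ such that
\[
 |Y(t-m)-U_M(\theta_0)|\le C\cE\rme^{Cm}\,.
\]

\textbf{Step 2:} Proof of \eqref{e:c1}. Let $v=u-U_M(\theta_0+\theta)$. Integrating
\eqref{e:a3} along the hyperplane $\theta=0$ and using Step~1, we get
$|\chi v^0|\le C\cE\rme^{C(m+|y|)}$. Since $v$ and $\nabla v$ are bounded, and
$\nabla\chi$ is supported in $|y|\ge m/(4M)$,
\[
 |(\partial_s-D\Delta)(\chi v)|\le C|\chi v|+C\rme^{-m/(4M)}\rme^{|y|}\,.
\]
Lemma~\ref{l:max} yields \eqref{e:c1}, because $\theta\le3m/2$ on the support of
$\chi$.

\textbf{Step 3:} Proof of \eqref{e:c2}. We have
$Z_s=D\Delta Z+f'(u)Z-f''(u)[\tilde\partial u,w]$. With $\mathcal A$ as in
\eqref{e:lin}, it follows that
\[
 (\partial_s-D\Delta-\mathcal A)(\chi Z)=\chi(f'(u)-\mathcal A)Z
 -\chi f''(u)[\tilde\partial u,w]-D(2\nabla\chi\cdot\nabla Z+Z\Delta\chi)\,.
\]
By \eqref{e:c1}, \eqref{e:Zbd} and Lemma~\ref{l:apr}, each term on the right is
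bounded by $CS\cE\rme^{C(m+|y|)}$. Let $z$ be the solution \eqref{e:z0} with
$\varphi=\chi Z^0$. It is $\rmO(\rme^{|y|/2})$ for $s\le t$, since
$\theta\le m+M|y|$ there. The difference $\chi Z-z$ vanishes on $\theta=0$, so
Lemma~\ref{l:max} bounds it by $CS\cE\rme^{Cm}$ at $(t,0)$. At that point
$\theta=m$, and we obtain \eqref{e:c2} after enlarging $C_2$.
\end{proof}

The next lemma exploits strict concavity. It says that the cone condition cannot be
nearly saturated along a whole segment of length $L=16/\Lambda$.

\begin{Lemma}[Strict gain]\label{l:gain}
There is $c_\alpha>0$ such that
$\displaystyle\int_{|y|\le L+1}|Z^0(y)|\,\rmd y\ge c_\alpha S\,p_0^{(n+1)\alpha}$.
\end{Lemma}

\begin{proof}
We work on the segment $y=\sigma e'$, $0\le\sigma\le L$, of the hyperplane
$\theta=0$. There $p$ is comparable to $p_0$ by \eqref{e:a4}, and
$|\tau-1|\le1/10$. We claim that at some point of the segment
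\begin{equation}\label{e:claim}
 \psi(u)\cdot Z\ge c_\alpha S\,p_0^\alpha\,.
\end{equation}
Let $\varrho=p/\tau\in(0,3]$. At each point, $\psi(u)\cdot Z_\varrho\ge0$ by
\eqref{e:I}. Therefore
\[
 \psi(u)\cdot Z_r\ge\psi(u)\cdot(Z_r-Z_\varrho)=\frac{\Lambda\tau}{12}
 \bigl(\varrho^{1+\alpha}-(1+\alpha)r^\alpha\varrho+\alpha r^{1+\alpha}\bigr)\,.
\]
The last factor is homogeneous in $(\varrho,r)$, and positive unless $\varrho=r$.
If $\varrho\notin(r/2,2r)$ at some point, this factor is at least
$c_\alpha(\varrho^{1+\alpha}+r^{1+\alpha})$ there. As $p_0\le3$, \eqref{e:claim}
follows.

Otherwise $\varrho\in(r/2,2r)$ on the whole segment. Then $S\le Cp$, and $p$ varies
by a factor less than $5$. So at some point
$\tilde\partial p\le p\,L^{-1}\log5\le\Lambda p/8$. At that point \eqref{e:dp}
gives
\[
 \psi(u)\cdot Z\ge\tfrac12\Lambda p-\tfrac18\Lambda p-CMp\ge\tfrac14\Lambda p\ge cS\,,
\]
and \eqref{e:claim} holds again.

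By \eqref{e:Zbd}, $|\nabla Z^0|\le CS$ for $|y|\le L+1$. With a smaller $c_\alpha$,
we thus have $|Z^0|\ge c_\alpha Sp_0^\alpha$ on a ball of radius
$c_\alpha p_0^\alpha\le1$ centered on the segment.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:inv}]
We choose the remaining constants in the order $\gamma,\alpha,m_0,t_1,M_0$. Fix
$\gamma>0$ such that $(2C_2+1)\gamma\le\beta$ and $\gamma\ell\le t/8$. Given a large
$m_0$, set $t_1=8(m_0+2T)$, and let $m$ be the smallest multiple of $T_M$ such that
\[
 m\ge m_0+\gamma\ell\,.
\]
Then $m\le m_0+2T+\gamma\ell\le t/4$ if $t_*\ge t_1$. For small $M$, the choice of
$\gamma$ gives
\begin{equation}\label{e:Esmall}
 \cE\rme^{2C_2m}\le C_{m_0}M\rme^{-m}\,.
\end{equation}
Recall that $U_M(\theta_0+m)=U_M(\theta_0)$. By \eqref{e:c1} and \eqref{e:Esmall},
the point $u(t,0)$ and the points $u^0(y)$ with $|y|\le Vm$ are as close to
$u_*(\theta_0)$ as we wish, once $M$ is small. Since $Z^0(y)\in\cK(u^0(y))$, we can
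apply \eqref{e:pos}.

Let $c_1=\Lambda V\le1$. We split the integral in \eqref{e:c2} at $|y|=Vm$. By
Proposition~\ref{p:G}(i) and \eqref{e:Zbd}, the outer part is bounded by
$CS\rme^{-c_1m}$. In the inner part $\chi=1$, and we use the superadditivity of
$\cN$. This gives
\[
 \cN_{u(t,0)}(Z(t,0))\ge\frac a8\int_{|y|\le Vm}k_m(-y)|Z^0(y)|\,\rmd y
 -(C+C_{m_0}M)S\rme^{-c_1m}\,.
\]
By \eqref{e:a4} we have $p_0\ge\rme^{-\ell-Cm}\ge\rme^{-(1/\gamma+C)m}$. We fix
$\alpha$ so that $(n+1)\alpha(1/\gamma+C)\le c_1/4$. If $Vm_0\ge L+1$, then
Proposition~\ref{p:G}(ii) and Lemma~\ref{l:gain} yield
\[
 \cN_{u(t,0)}(Z(t,0))\ge S\Bigl(c_\alpha m^{-n/2}\rme^{-c_1m/2}
 -(C+C_{m_0}M)\rme^{-c_1m}\Bigr)\,.
\]
We now fix $m_0$ so large that $c_\alpha m^{-n/2}\rme^{c_1m/2}\ge C+1$ for all
$m\ge m_0$. Finally we take $M_0$ so small that $C_{m_0}M_0\le1$ and all earlier
smallness conditions hold. Then $Z(t,0)\in\cK(u(t,0))$. The other parts of
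$(\mathrm I_{t_*+h})$ are contained in Lemma~\ref{l:apr}.
\end{proof}

\section{Nonlinear stability}\label{s:nl}

Let $\cF(t,s)$ be the evolution operator of $z_t=D\Delta z+f'(u_*(t))z$. It is a
convolution operator. By \cite[Proposition~4.4 and Remark~4.5]{GS}, for $j\ge0$ and
$1\le q\le\infty$,
\begin{equation}\label{e:F}
 \|\nabla^j\cF(t,s)g\|_q\le C_j(t-s)^{-j/2}\|g\|_q\,,\qquad t>s\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:1}]
We may assume that $\epsilon>0$.

\textbf{Step 1:} The initial layer. For fixed $x$, the function
$v(t,y)=u(t,y)-u_*(t+\phi_0(x))$ solves a linear equation with bounded
coefficients, and $|v(0,y)|\le C\epsilon\rme^{|y-x|}$. By (P1) and (P2), with
constants depending on $t_1$,
\[
 |u(t,x)-u_*(t+\phi_0(x))|\le C\epsilon\ \ (t\le t_1)\,,\qquad
 |\nabla u|+|\partial\nabla u|+|\partial^2\nabla u|\le C\epsilon\ \ (1\le t\le t_1)\,.
\]
Set $M=K\epsilon$ with $K\ge1$. For $1\le t\le t_1$, up to errors
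$\rmO(M+1/K)$, we have
\[
 w\approx f(u)\,,\qquad w_t\approx u_{tt}\,,\qquad\tilde\partial w\approx0\,,\qquad
 Z_r\approx\Lambda(A_r+B_r)f(u)\,.
\]
Recall that $A_r+B_r\ge1/2$, $\cN_u(f(u))\ge3/4$ and $C_1\ge2C_0+2$. Hence
$(\mathrm I_{t_1})$ holds if we first fix $K$ large and then take $\epsilon_0$
small.

\textbf{Step 2:} Global bounds. By Proposition~\ref{p:inv}, property
$(\mathrm I_{t_*})$ holds for every $t_*$. So $u$ stays in $\cU$ and solves the
unmodified equation. Lift $\Theta(u(t,x))$ to a real function $t+\phi(t,x)$ on
$[1,\infty)\times\R^n$. By Step~1 and continuity, the lift can be chosen so that
$|\phi(1,x)-\phi_0(x)|\le C\epsilon$. We have
\begin{equation}\label{e:phi}
 \nabla\phi=\psi(u)\cdot\nabla u\,,\qquad\phi_t=\psi(u)\cdot D\Delta u\,,\qquad
 |u-u_*(t+\phi)|\le C\dist(u,\Gamma)\,.
\end{equation}
By \eqref{e:a1} and Step~1, all three quantities are $\rmO(\epsilon)$. This proves
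\eqref{e:t1a}.

\textbf{Step 3:} Slow variation. Fix $(t,x)$ with $t\ge3$, and let
$m=\min(t-2,\epsilon^{-1/2})$ and $\bar u(s)=u_*(s+\phi(t,x))$. By Step~2,
$|u(s,y)-\bar u(s)|\le C\epsilon(m+|y-x|)$ for $t-m\le s\le t$. Each first spatial
derivative $z$ of $u$ therefore satisfies
\[
 z_s=D\Delta z+f'(\bar u)z+g\,,\qquad|g(s,y)|\le C\epsilon^2(m+|y-x|)\,.
\]
The kernel of $\nabla\cF(t,s)$ has $L^1$ norm at most $C(t-s)^{-1/2}$, by
\eqref{e:F}. With the weight $\rme^{|y|}$, its $L^1$ norm is at most
$C(t-s)^{-1/2}\rme^{C_4(t-s)}$, by Duhamel's formula for the heat equation. The
same bounds hold for the linearization at $\bar u$. Since
$m+|y|\le(C_4+1)m+\rme^{|y|-C_4m}$, Duhamel's formula on $[t-m,t]$ gives
\[
 |\nabla z(t,x)|\le C\epsilon m^{-1/2}+C\epsilon^2m^{3/2}
 \le C\bigl(\epsilon t^{-1/2}+\epsilon^{5/4}\bigr)\,.
\]
For $1\le t\le3$ the final bound follows from Step~1. By \eqref{e:iss},
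$\dist(u,\Gamma)$ obeys the same estimate. In view of \eqref{e:phi}, this proves
\eqref{e:t1b}.
\end{proof}

\section{Asymptotic behavior}\label{s:asym}

We turn to Theorem~\ref{t:2}. All constants are uniform in $t_0$, and we take
$t_0=0$ in the notation. The first step is a simpler instance of the argument of
Section~\ref{s:cone}, in which $u$ is compared with two homogeneous solutions.

\begin{proof}[Proof of \eqref{e:t2a}]
Let $M=K\epsilon$. In place of $\pm e$ we use a sign $\varsigma=\pm1$, and we
define
\[
 \bar u(t)=u_*(t+\varsigma M)\,,\quad w=\varsigma M^{-1}(\bar u-u)\,,\quad
 p=\psi(u)\cdot w\,,\quad\tau=\psi(u)\cdot\bar u'\,.
\]
We replace $\tilde\nabla$ by $\nabla$, and $u_t$ by $\bar u'$ in \eqref{e:Z}.
Property $(\mathrm I_{t_*})$ is defined as before, for both signs. The hyperplanes
are now horizontal, $\theta=s-(t-m)$, and the results of Sections~\ref{s:pre} and
\ref{s:le} are used with tilt zero. The cutoff $\chi$ and the quantity $\cE$ are
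unchanged. The proof of Proposition~\ref{p:inv} needs only the following changes.

In Lemma~\ref{l:apr}, the function $w$ solves $w_t=D\Delta w+Bw$ with
$B=\int_0^1f'(u+\sigma(\bar u-u))\,\rmd\sigma$, so (P1) and (P2) apply. The cone
conditions with $r=0$ give $|w|+|\nabla w|\le Cp$ as before. The sum of the two
functions $p$ is
\[
 M^{-1}\psi(u)\cdot\bigl(u_*(t+M)-u_*(t-M)\bigr)\,.
\]
This is bounded, so $|u-u_*(t)|\le CM$ up to time $t_*$, and by (P1) up to time
$t_*+1$. The sum therefore equals $2+\rmO(M)$, and $\tau=1+\rmO(M)$. Thus $p\le3$
and $p/\tau\le3$, which replaces the bound $p\le2\tau\le3$. As
$\nabla u=-\varsigma M\nabla w$, the remaining bounds follow as before, with $p$ in
place of $\sqrt p$ in \eqref{e:a3}.

In Lemma~\ref{l:cmp} the wave train is $\bar u$ itself, and \eqref{e:c1} follows
directly from $|u-\bar u|\le CMp$. The functions $w$, $\bar u'$ and
$\tilde\partial w$ solve linear equations with coefficients $B$, $f'(\bar u)$ and
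$f'(u)$, which differ by $\rmO(Mp)$. Hence
$|Z_s-D\Delta Z-f'(\bar u)Z|\le CMp^2$, and Step~3 of that proof gives
\eqref{e:c2}. Lemma~\ref{l:gain} and the conclusion of the proof are unchanged.

For $1\le t\le t_1$, (P1) and (P2) show that $w-u_*'$, $w_t-u_*''$ and $\nabla w$
are $\rmO(M+1/K)$. So $(\mathrm I_{t_1})$ holds if $K$ is large and $\epsilon$ is
small. By invariance, $|u-u_*(t)|\le CM$ for all times.
\end{proof}

To obtain decay we straighten the orbit, following the idea of
\cite[Section~3]{GS}. Let $v=u-u_*(t)$ and
\[
 z=u-u_*(\Theta(u))+(\Theta(u)-t)\,u_*'(t)\,,\qquad
 Q(t)=I-u_*'(t)\psi(u_*(t))^T\,,
\]
where $\Theta(u)-t$ denotes the representative close to zero. Then
$z=v+\rmO(|v|^2)$, so this is a smooth, $T$-periodic change of variables near
$v=0$. It maps the solutions $u_*(t+c)$ to $c\,u_*'(t)$, which solve the linearized
equation. The nonlinear part of the transformed kinetics therefore vanishes when
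$Qz=0$, and \eqref{e:rd} becomes
\begin{equation}\label{e:nf}
\begin{gathered}
 z_t=D\Delta z+f'(u_*)z+R\,,\\
 R=b_1(t,z)\Delta z+b_2(t,z)[\nabla z,\nabla z]+b_3(t,z)Qz\,.
\end{gathered}
\end{equation}
Here the $b_i$ are smooth and $T$-periodic, and $b_1(t,0)=b_3(t,0)=0$. Note also
that $\dist(u,\Gamma)\le C|Qz|$.

\begin{Lemma}[Smoothing]\label{l:sm}
If $\epsilon$ is small, then for $t>s\ge1$
\[
 (t-s)^{1/2}\|\nabla z(t)\|_\infty+(t-s)\bigl(\|\nabla^2z(t)\|_\infty
 +\|Qz(t)\|_\infty\bigr)\le C\|z(s)\|_\infty\,.
\]
\end{Lemma}

\begin{proof}
Let $\delta=\sup_{t\ge s}\|z(t)\|_\infty$. Estimate \eqref{e:t2a}, applied from
time $s$, gives $\delta\le C\|z(s)\|_\infty\le C\epsilon$. We write $[g]$ for the
spatial H\"older seminorm of exponent $1/2$.

Mollifying $g$ at scale $\sqrt{t-t'}$ and using \eqref{e:F}, we get
$\|\nabla^j\cF(t,t')g\|_\infty\le C(t-t')^{1/4-j/2}[g]$ for $j=2,3$. To estimate an
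increment between points $x,y$, use $j=2$ where $t-t'\le|x-y|^2$ and $j=3$
elsewhere. This gives the Schauder estimate
\begin{equation}\label{e:sch}
 \Bigl[\nabla^2\int_{s'}^t\cF(t,t')g(t')\,\rmd t'\Bigr]\le C\sup_{s'\le t'\le t}[g(t')]\,.
\end{equation}

With $\sigma=t-s$ and suprema taken over $s<t\le\bar t$, define
\[
 X=\sup\sigma^{5/4}[\nabla^2z]\,,\qquad
 Y=\sup\bigl(\sigma\|Qz\|_\infty+\sigma^{5/4}[Qz]\bigr)\,,\qquad J=\delta+X+Y\,.
\]
The quantity $J$ is continuous in $\bar t$, and tends to $\delta$ as
$\bar t\to s$. By interpolation,
\begin{equation}\label{e:int}
 \sigma^{j/2}\|\nabla^jz\|_\infty+\sigma^{j/2+1/4}[\nabla^jz]\le C(\delta+X)\,,
 \qquad j=0,1,2\,.
\end{equation}
As long as $J\le1$, the form of $R$ then gives
$\sigma\|R\|_\infty+\sigma^{5/4}[R]\le CJ^2$. Duhamel's formula on
$[s+\sigma/2,t]$, with \eqref{e:F} and \eqref{e:sch}, yields $X\le C\delta+CJ^2$.

Next, $(Qz)_t=f'(u_*)Qz+Q(D\Delta z+R)$. The linear part of this equation does not
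depend on $x$, and is exponentially stable on the range of $Q$. Integrating over
$[s+\sigma/2,t]$ and using \eqref{e:int}, we obtain $Y\le C(\delta+X+J^2)$. Hence
$J\le C\delta+CJ^2$, and by continuity $J\le2C\delta$ for all $\bar t$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:2}]
Estimate \eqref{e:t2b} follows from Lemma~\ref{l:sm} with $s=1$, together with
local smoothing for $1\le t\le2$. Assume now that $v_0\in L^q$, and let
$\vartheta=q/(q+n)$. For $t\ge2$, interpolation and Lemma~\ref{l:sm} with $s=t/2$
give
\[
 \|z(t)\|_\infty\le C_q\|z(t)\|_q^\vartheta\|\nabla z(t)\|_\infty^{1-\vartheta}
 \le C_q\|z(t)\|_q^\vartheta\bigl(t^{-1/2}\|z(t/2)\|_\infty\bigr)^{1-\vartheta}.
\]
Suppose that $\|z(t)\|_q\le Bt^\kappa$ for $t\ge2$, where $0\le\kappa\le n/(4q)$.
Then $J=\sup_{1\le t\le\bar t}t^{n/(2q)-\kappa}\|z(t)\|_\infty$ satisfies
$J\le C_q\epsilon+C_qB^\vartheta J^{1-\vartheta}$. Therefore
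\begin{equation}\label{e:boot}
 \|z(t)\|_\infty\le C_q(B+\epsilon)\,t^{\kappa-n/(2q)}\,,\qquad t\ge1\,.
\end{equation}

It remains to bound the $L^q$ norm. Let
$A(t)=\|z(t)\|_q+t^{1/2}\|\nabla z(t)\|_q$ and $\delta(t)=\|z(t/2)\|_\infty$. By
local smoothing, $A$ is locally bounded and $A(2)\le C\|v_0\|_q$. Lemma~\ref{l:sm}
and \eqref{e:nf} give $\|R(t)\|_q\le C\delta(t)A(t)/t$ for $t\ge2$. By \eqref{e:F},
\[
 A(t)\le CA(2)+C\int_2^t\Bigl(\frac t{t-s}\Bigr)^{1/2}\delta(s)A(s)\,\frac{\rmd s}s\,.
\]
The contribution of $s\ge t/2$ is at most $C\epsilon\sup_{[2,t]}A$, and can be
absorbed. Gronwall's lemma then gives
\begin{equation}\label{e:gron}
 A(t)\le C\|v_0\|_q\exp\Bigl(C\int_2^t\delta(s)\,\frac{\rmd s}s\Bigr)\,.
\end{equation}
Since $\delta\le C\epsilon_q$, we can apply \eqref{e:boot} with $B=CE$ and
$\kappa=n/(4q)$, provided that $\epsilon_q$ is small. Thus
$\delta(s)\le\min(C\epsilon_q,\,C_qEs^{-n/(4q)})$, and
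\[
 \int_2^\infty\delta(s)\,\frac{\rmd s}s\le C_q+Cq\,\epsilon_q\log(1+E)\,.
\]
After decreasing $\epsilon_q$, \eqref{e:gron} shows that $A(t)\le C_qE(1+E)$. A
second application of \eqref{e:boot}, with $\kappa=0$, proves \eqref{e:t2c}.
\end{proof}

\section{Examples and perspectives}\label{s:ex}

\subsection{Persistent modulations: a simple example}

Identify $\R^2$ with $\C$, fix $c\in\R$, and consider
\[
 u_t=\Delta u+\rmi u+(1+\rmi c)(1-|u|^2)u\,,\qquad u_*(t)=\rme^{\rmi t}\,.
\]
The Floquet exponents are $-|k|^2$ and $-2-|k|^2$, so both hypotheses hold. The
system has the wave trains
\[
 u(t,x)=\sqrt{1-|k|^2}\ \rme^{\rmi(t+k\cdot x+c|k|^2t)}\,,\qquad|k|<1\,.
\]
For small $k$ they are covered by Theorem~\ref{t:1}, with $\phi_0=k\cdot x$ and
$\epsilon=|k|+\rmO(|k|^2)$. Their wave vector does not decay, so \eqref{e:t1a} is
optimal up to the value of $C$. Their distance to $\Gamma$ is of order
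$\epsilon^2$ at all times, so a nondecaying term is necessary in \eqref{e:t1b}. If
$c\ne0$, the phase drifts linearly in time, and $\phi-\phi_0$ is unbounded.

\subsection{Discussion and perspectives}

The exponent $5/4$ in \eqref{e:t1b} comes from a crude freezing of the phase. We
expect that it can be replaced by $2$, which the example shows to be the best
possible value.

Theorem~\ref{t:1} gives global control of solutions connecting two long wave trains
with different wavenumbers, but it does not identify their asymptotic shape.
Convergence to the weak defects of \cite{DSSS}, or to rarefaction waves, is not
proved here. The bound \eqref{e:t1a} should be a useful starting point for that
problem.

Finally, the smallness of $M$ allowed us to use the phase of a wave train as an
evolution variable. For wave trains with wavenumber of order one, which are the
subject of the question raised in \cite{AdR}, this is no longer possible. One would
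need a version of Proposition~\ref{p:G} based on Bloch waves, and a substitute for
the slow manifold in Lemma~\ref{l:cmp}.

\end{document}
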